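\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\cHn}{\overline{\mathbb{H}^n}}
\newcommand{\pinf}{\partial_\infty}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The asymptotic Dirichlet problem with a single barrier]{On the asymptotic Dirichlet problem for mean curvature type equations: a proof with a single barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonorino, Casteras, Klaser, Ripoll and Telichevesky on the solvability of
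\[
\begin{cases}
-\dv\dfrac{\nabla u}{\sqrt{1+|\nabla u|^2}}=f(x,u)&\text{in }\Hn,\\
u=\varphi&\text{on }\pinf\Hn .
\end{cases}
\]
One explicit entire barrier gives the height estimate, the boundary gradient estimate on geodesic balls and the boundary values at infinity. Neither Scherk type solutions nor Perron's method are needed. The proof requires only that the radial bound for $|f|$, rather than its square root, be integrable, and this is sharp. The same barrier shows that isolated singularities on the asymptotic boundary are removable.
\end{abstract}

\maketitle

\section{Introduction}

On a Cartan--Hadamard manifold of pinched negative curvature, every continuous function on the sphere at infinity is the boundary value of an entire harmonic function (see \cite{AS}). There is a parallel theory for the minimal surface equation, surveyed in \cite{He}.

This paper concerns the inhomogeneous problem
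\begin{equation}\label{ADP}
\begin{cases}
Q(u):=-\dv\dfrac{\nabla u}{\sqrt{1+|\nabla u|^2}}=f(x,u)&\text{in }\Hn,\\
u=\varphi&\text{on }\pinf\Hn,
\end{cases}
\end{equation}
in the hyperbolic space of dimension $n\ge2$. Solutions are sought in $C^2(\Hn)\cap C^0(\cHn)$, where $\cHn=\Hn\cup\pinf\Hn$. We fix $o\in\Hn$ and write $r=\dist(\cdot,o)$ and $B_R=\{r<R\}$.

Problem \eqref{ADP} was treated by Bonorino, Casteras, Klaser, Ripoll and Telichevesky in \cite{BCKRT}; we follow the statements and numbering of the arXiv version. They first prove an existence theorem in bounded domains. They then construct Scherk type barriers by a long shooting argument for a system of ODEs, and conclude by Perron's method. Related inhomogeneous equations are solved on more general manifolds in \cite{CHH,CHHL}, with separate barriers for the height, for the boundary gradient and for the behaviour at each point at infinity.

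Our aim is to replace these constructions by one function, the sum of a radial function and an extension of $\varphi$. Barriers of this form go back to the harmonic case \cite{AS}. For minimal graphs they were used by Ripoll and Telichevesky \cite{RT} and by Casteras, Heinonen and Holopainen \cite{CHH2}, who show by direct computation that the sum is a supersolution outside a ball and then truncate it by a constant. Constants are not supersolutions of \eqref{ADP} in general. We instead cut off the extension of $\varphi$ so slowly that its first two derivatives are $O(\eps^2e^{-\eps^2r})$, and we add $\eps e^{-\eps^2r}$ to the mean curvature of the radial part. The sum is then a strict supersolution on all of $\Hn$, because $\eps$ dominates $\eps^2$. The unperturbed radial solution already serves as a height bound in \cite[Section 4]{BCKRT}. Apart from textbook elliptic theory, the only other ingredient is a gradient estimate, which we prove by the known method of Korevaar and Simon \cite{Ko} (see also \cite{Sp,CHH}).

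We now state the results. The theorem to be reproved is the following.

\begin{thm}[{\cite[Theorem 1.2]{BCKRT}}]\label{thm-old}
Let $f\in C^1(\Hn\times\R)$ satisfy $f_t\le0$ and $|f(x,t)|\le\phi(r(x))$, where $\phi$ is continuous and decreasing on $[0,\infty)$ and $\int_0^\infty\sqrt{\phi}<\infty$. Assume that either
\begin{enumerate}
\item[(a)] $\phi(r)\le(n-1)\coth r$ for all $r>0$, or
\item[(b)] $|f(x,t)|\le h(t)$ for a continuous $h$ with $h(t)\to0$ as $t\to\pm\infty$.
\end{enumerate}
Then \eqref{ADP} has a solution for every $\varphi\in C^0(\pinf\Hn)$.
\end{thm}

The argument gives more. Call a continuous function $\phi:[0,\infty)\to[0,\infty)$ \emph{admissible} if it tends to $0$ at infinity and
\begin{equation}\label{adm}
\int_0^\infty\phi<\infty,\qquad
\rho(r):=\frac1{\sinh^{n-1}r}\int_0^r\phi(s)\sinh^{n-1}s\,ds<1\quad\text{for all }r>0 .
\end{equation}

\begin{thm}\label{thm-main}
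Let $f\in C^1(\Hn\times\R)$ satisfy $f_t\le0$ and $|f(x,t)|\le\phi(r(x))$ with $\phi$ admissible. Then \eqref{ADP} has a unique solution for every $\varphi\in C^0(\pinf\Hn)$.
\end{thm}

Both conditions in \eqref{adm} are necessary when $f=\phi(r)$; see Remark \ref{rem-sharp}. Theorems \ref{thm-old} and \ref{thm-main} are proved in Sections \ref{sec-bdd}--\ref{sec-ADP}, without using any result of \cite{BCKRT}. The last section, which is not needed for them, gives a second application of the barrier.

\begin{thm}\label{thm-rem}
Let $\phi$ be admissible, $\varphi\in C^0(\pinf\Hn)$ and $P=\{p_1,\dots,p_k\}\subset\pinf\Hn$. If $u\in C^2(\Hn)\cap C^0(\cHn\setminus P)$ satisfies $|Q(u)|\le\phi(r)$ in $\Hn$ and $u=\varphi$ on $\pinf\Hn\setminus P$, then $u$ extends continuously to $\cHn$.
\end{thm}

For minimal graphs this is due to Bonorino and Ripoll \cite{BR}. Theorem \ref{thm-rem} contains \cite[Theorem 1.3]{BCKRT}, where $f_t\le0$ and (b) are assumed in addition.

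\section{Gradient estimates and existence in bounded domains}\label{sec-bdd}

In nondivergence form,
\[
Q(u)=-\langle a(\nabla u),\nabla^2u\rangle,\qquad
a(\xi)=\frac1{\sqrt{1+|\xi|^2}}\Big(I-\frac{\xi\otimes\xi}{1+|\xi|^2}\Big).
\]
Note that $Q(-u)=-Q(u)$. Since $a$ is positive definite, $C^2$ functions $u,w$ satisfy
\begin{equation}\label{touch}
Q(u)\ge Q(w)\quad\text{at every interior local maximum of }u-w .
\end{equation}
The map $a$ and its derivative are bounded. So there is $\Lambda=\Lambda(n)\ge1$ such that $|a|\le\Lambda$ and, for all $C^2$ functions $w,z$,
\begin{equation}\label{pert}
Q(w+z)\ge Q(w)-\Lambda\min\{1,|\nabla z|\}\,|\nabla^2w|-\langle a(\nabla w+\nabla z),\nabla^2z\rangle .
\end{equation}

We use two standard facts from \cite{GT}, read in the coordinates of the ball model. They hold for any $f\in C^1(\Hn\times\R)$.

\smallskip
\noindent\emph{Compactness.} A sequence of $C^2$ solutions of $Q(u)=f(x,u)$ that is locally bounded in $C^1$ has a subsequence converging in $C^2_{\rm loc}$. This follows from the interior H\"older estimate for the gradient and the Schauder estimates \cite[Theorems 13.6 and 6.2]{GT}.

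\smallskip
\noindent\emph{The Leray--Schauder principle.} Let $B\subset\Hn$ be a geodesic ball and $\Phi\in C^\infty(\overline B)$. If the solutions $u\in C^2(\overline B)$ of
\begin{equation}\label{family}
Q(u)=\tau f(x,u)\ \text{ in }B,\qquad u=\tau\Phi\ \text{ on }\partial B,\qquad 0\le\tau\le1,
\end{equation}
form a bounded subset of $C^1(\overline B)$, then there is such a solution for $\tau=1$. This follows from \cite[Theorems 11.3 and 13.7]{GT}, since \eqref{family} is the equation $u=\tau Tu$, where $Tw$ solves the linear problem $-\langle a(\nabla w),\nabla^2Tw\rangle=f(x,w)$, $Tw|_{\partial B}=\Phi$.

\smallskip
Both facts call for gradient bounds. The next lemma gives the interior bound and the global bound together. It holds on any manifold and takes the place of \cite[Proposition 2.2]{BCKRT}.

\begin{lem}\label{lem-grad}
Let $\Omega$ be a bounded open subset of a complete Riemannian manifold $M$, and let $\ell>0$ be smaller than the injectivity radius on $\overline\Omega$. Let $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ solve $Q(u)=f(x,u)$, where $f\in C^1(\Omega\times\R)$ and $f_t\le0$. Suppose that $|u|$, $|f(x,u)|$ and $|(\nabla_xf)(x,u)|$ are at most $A$. Then $W=\sqrt{1+|\nabla u|^2}$ satisfies
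\[
W(x_0)\le L\max\Big\{1,\sup_{\partial\Omega\cap B_\ell(x_0)}W\Big\}\qquad\text{for all }x_0\in\Omega,
\]
where $L=L(M,\Omega,\ell,A)$ and the supremum is omitted if the set is empty.
\end{lem}

\begin{proof}
We identify $\Omega$ with the graph $\Sigma\subset M\times\R$ of $u$. Put $\nu=1/W$. With respect to the normal $N=\nu(-\nabla u,1)$, the graph has second fundamental form $\mathcal A$ with trace $H=-f(x,u)$. Since $\partial_t$ is parallel, $\nu=\langle N,\partial_t\rangle$ satisfies the Jacobi identity
\[
\Delta_\Sigma\nu=-\big(|\mathcal A|^2+\Ric_{M\times\R}(N,N)\big)\nu-\langle\nabla^\Sigma H,\partial_t\rangle .
\]
It holds almost everywhere, because $u\in W^{3,p}_{\rm loc}$ for all $p<\infty$ by linear regularity \cite[Theorem 9.19]{GT}. We have
\[
-\langle\nabla^\Sigma H,\partial_t\rangle=(1-\nu^2)f_t+\nu^2\langle\nabla_xf,\nabla u\rangle\le A\nu ,
\]
so $\Delta_\Sigma\nu\le C\nu$. Here and below $C\ge1$ is one sufficiently large constant depending only on $M,\Omega,\ell,A$.

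Let $\zeta$ be the restriction to the graph of
\[
Z(x,t)=t-u(x_0)+1-(2A+1)\,\ell^{-2}\dist(x,x_0)^2 .
\]
Then $\zeta(x_0)=1$, $\zeta\le2A+1$, and $\zeta\le0$ outside $B_\ell(x_0)$. The induced metric is at most $W^2$ times that of $M$. Thus in $\Omega\cap B_\ell(x_0)$,
\[
|\nabla^\Sigma\zeta|\ge\frac{|\nabla\zeta|}{W}\ge1-\frac CW,\qquad
\Delta_\Sigma\zeta=\tr_\Sigma\nabla^2Z+H\langle\nabla Z,N\rangle\ge-C .
\]
Fix $\lambda>0$ with $\lambda^2/4-C\lambda>C$ and put $\eta=e^{\lambda\zeta}-1$. At the points of $\Omega\cap B_\ell(x_0)$ where $W\ge2C$,
\begin{equation}\label{eta}
\Delta_\Sigma\eta\ge e^{\lambda\zeta}(\lambda^2/4-C\lambda)>C\eta .
\end{equation}

The function $\eta W$ attains its maximum $m>0$ over $\overline\Omega$ at some $y\in B_\ell(x_0)$. Hence $\eta-m\nu\le0$, with equality at $y$. Suppose that $y\in\Omega$ and $W(y)\ge2C$. By \eqref{eta} and continuity, $\Delta_\Sigma\eta>Cm\nu$ near $y$. So $\Delta_\Sigma(\eta-m\nu)>0$ almost everywhere near $y$, which contradicts the strong maximum principle for $W^{2,n}_{\rm loc}$ functions \cite[Theorem 9.6]{GT}. Therefore $y\in\partial\Omega$ or $W(y)<2C$, and the lemma follows from
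\[
(e^\lambda-1)W(x_0)\le m\le e^{\lambda(2A+1)}W(y).\qedhere
\]
\end{proof}

\section{An entire barrier in the hyperbolic space}\label{sec-bar}

We use polar coordinates $(r,\theta)$ about $o$, in which the metric is $dr^2+\sinh^2r\,d\theta^2$, and identify $\pinf\Hn$ with $\mathbb S^{n-1}$.

\begin{prop}\label{prop-bar}
Let $\phi$ be admissible and $\varphi\in C^\infty(\mathbb S^{n-1})$. There are an extension $\Phi\in C^\infty(\Hn)\cap C^0(\cHn)$ of $\varphi$ and a positive radial function $v=v(r)\in C^2(\Hn)$ such that
\begin{equation}\label{super}
Q(v+\tau\Phi)>\phi(r)\quad\text{in }\Hn,\qquad\text{for all }\tau\in[-1,1].
\end{equation}
Moreover $v$, $|\nabla v|$, $|\nabla^2v|$, $|\nabla\Phi|$ and $|\nabla^2\Phi|$ tend to $0$ as $r\to\infty$.
\end{prop}

\begin{proof}
Let $\eps\in(0,1/2)$ be small. The constants $C$ below do not depend on $\eps$.

\smallskip
\noindent\emph{The radial function.} Put $\phi_\eps(r)=\phi(r)+\eps e^{-\eps^2r}$, and define $\rho_\eps$ from $\phi_\eps$ as in \eqref{adm}. Then
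\begin{equation}\label{ode}
\rho_\eps'+(n-1)\rho_\eps\coth r=\phi_\eps ,\qquad\rho_\eps(0)=0.
\end{equation}
Integration gives $\int_0^\infty\rho_\eps\le\int_0^\infty\phi_\eps<\infty$. By l'H\^opital's rule, $\rho$ and $\rho_\eps$ tend to $0$ at infinity; in particular $\sup\rho<1$. Since $\tanh$ is increasing,
\[
(n-1)\int_0^r\sinh^{n-1}s\,ds=\int_0^r\tanh s\,(\sinh^{n-1}s)'\,ds\le\tanh r\,\sinh^{n-1}r .
\]
Together with \eqref{ode}, this yields
\begin{equation}\label{rhobounds}
0\le\rho_\eps\le\rho+\eps\le\kappa<1,\qquad \rho_\eps\coth r\le C,\qquad|\rho_\eps'|\le C
\end{equation}
for a fixed $\kappa$ and all small $\eps$. We may therefore define
\[
v(r)=\int_r^\infty\frac{\rho_\eps(s)}{\sqrt{1-\rho_\eps(s)^2}}\,ds .
\]
The radial and tangential eigenvalues of $\nabla^2v$ are
\[
-\rho_\eps'\,(1-\rho_\eps^2)^{-3/2}\qquad\text{and}\qquad-\rho_\eps\coth r\,(1-\rho_\eps^2)^{-1/2}.
\]
Both tend to $-\phi_\eps(0)/n$ as $r\to0$, so $v\in C^2(\Hn)$. Both tend to $0$ as $r\to\infty$, and so do $v$ and $v'$. By \eqref{ode} and \eqref{rhobounds},
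\begin{equation}\label{vest}
Q(v)=\dv(\rho_\eps\nabla r)=\phi(r)+\eps e^{-\eps^2r},\qquad|\nabla^2v|\le C .
\end{equation}

\noindent\emph{The extension.} Regard $\varphi=\varphi(\theta)$ as a function on $\Hn\setminus\{o\}$. Its Hessian is
\[
\nabla^2\varphi=\nabla^2_{\mathbb S^{n-1}}\varphi-\coth r\,(dr\otimes d\varphi+d\varphi\otimes dr),
\]
so $|\nabla\varphi|+|\nabla^2\varphi|\le Ce^{-r}$ for $r\ge1$. Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set
\[
\Phi=\chi(\eps^2r)\,\varphi(\theta).
\]
On the support of $\Phi$ we have $r\ge\eps^{-2}$, and hence $e^{-r}\le\frac2re^{-r/2}\le2\eps^2e^{-\eps^2r}$. The gradient and Hessian of $\chi(\eps^2r)$ are bounded by $C\eps^2$ and vanish where $\eps^2r\ge2$. Consequently
\begin{equation}\label{Phiest}
|\nabla\Phi|+|\nabla^2\Phi|\le C\eps^2e^{-\eps^2r}\qquad\text{in }\Hn .
\end{equation}

\noindent\emph{The sum.} By \eqref{pert}, \eqref{vest} and \eqref{Phiest},
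\[
Q(v+\tau\Phi)\ge\phi(r)+(\eps-C\eps^2)\,e^{-\eps^2r}\qquad\text{for }|\tau|\le1 .
\]
Thus \eqref{super} holds for every sufficiently small $\eps$.
\end{proof}

\section{Solution of the asymptotic Dirichlet problem}\label{sec-ADP}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose first that $\varphi$ is smooth, and take $\Phi$ and $v$ from Proposition \ref{prop-bar}. Fix $j\in\mathbb N$, put $v_j=v-v(j)$, and let $u$ solve \eqref{family} in $B=B_j$. The two functions $\pm u-(v_j\pm\tau\Phi)$ vanish on $\partial B_j$, and
\begin{equation}\label{strict}
Q(\pm u)\le\phi(r)<Q(v_j\pm\tau\Phi).
\end{equation}
By \eqref{touch}, neither has a positive maximum. Hence
\begin{equation}\label{trap}
|u-\tau\Phi|\le v_j\qquad\text{in }\overline{B_j}.
\end{equation}
This bounds $|u|$. Since both sides of \eqref{trap} vanish on $\partial B_j$, it also gives $|\nabla u|\le|\nabla\Phi|+|\nabla v|$ there. Lemma \ref{lem-grad}, applied to $\tau f$, now bounds $u$ in $C^1(\overline{B_j})$ independently of $u$ and $\tau$. The Leray--Schauder principle provides a solution $u_j$ for $\tau=1$, and $|u_j-\Phi|\le v$.

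The $u_j$ are uniformly bounded. For each $R$, Lemma \ref{lem-grad} with $\Omega=B_{R+1}$ and $\ell=1$ bounds $|\nabla u_j|$ on $B_R$ uniformly in $j>R+1$. So a subsequence converges in $C^2_{\rm loc}$ to an entire solution $u$ with $|u-\Phi|\le v$. Since $v\to0$ at infinity, $u$ solves \eqref{ADP}.

Next, let $u,\tilde u$ solve \eqref{ADP} with continuous data $\varphi,\tilde\varphi$. Subtracting the equations gives
\[
\langle a(\nabla u),\nabla^2(u-\tilde u)\rangle+\langle b,\nabla(u-\tilde u)\rangle+c\,(u-\tilde u)=0,
\]
where $b$ and $c$ are locally bounded, and $c\le0$ because $f_t\le0$. The weak maximum principle on $B_R$, with $R\to\infty$, yields
\begin{equation}\label{contr}
\sup|u-\tilde u|\le\sup|\varphi-\tilde\varphi| .
\end{equation}
This proves uniqueness. Finally, approximate a continuous $\varphi$ uniformly by smooth functions. By \eqref{contr}, the corresponding solutions converge uniformly on $\cHn$. By Lemma \ref{lem-grad} and compactness, a subsequence converges in $C^2_{\rm loc}$, so the limit solves \eqref{ADP}.
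\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-old}]
Assume (a). The function $\phi$ is nonnegative, and it is integrable because $\phi\le\sqrt{\phi(0)}\sqrt\phi$. Being decreasing, it tends to $0$. The inequality in (a) is strict near $r=0$, so
\[
\int_0^r\phi(s)\sinh^{n-1}s\,ds<\int_0^r(n-1)\coth s\,\sinh^{n-1}s\,ds=\sinh^{n-1}r .
\]
Thus $\phi$ is admissible and Theorem \ref{thm-main} applies.

Assume (b). For each $x$, the function $f(x,\cdot)$ is nonincreasing and tends to $0$ at both $+\infty$ and $-\infty$. Hence $f\equiv0$, and Theorem \ref{thm-main} applies with the admissible bound $0$.
\end{proof}

\begin{rem}\label{rem-sharp}
Suppose that \eqref{ADP} has a solution $u$ for $f=\phi(r)\ge0$ and $\varphi=0$. By \eqref{contr} it is unique, hence radial. The divergence theorem gives $-u'/\sqrt{1+u'^2}=\rho$. Therefore $\rho<1$ and $\int_0^\infty\rho\le u(o)$. Integrating $\rho'+(n-1)\rho\coth r=\phi$ over $[1,\infty)$ then shows that $\phi$ is integrable. So neither condition in \eqref{adm} can be weakened.
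\end{rem}

\begin{rem}
Although (b) forces $f\equiv0$, the proof also covers a nontrivial version of it. In Theorem \ref{thm-main}, the condition $\rho<1$ may be replaced by
\[
\lim_{t\to+\infty}f(x,t)\le0\le\lim_{t\to-\infty}f(x,t)\qquad\text{for all }x\in\Hn .
\]
Indeed, $\tilde\phi=\min\{\phi+e^{-r},1\}$ is admissible, and $\tilde\phi\ge\phi$ on $[R,\infty)$ for some $R>0$. By monotonicity and compactness, there is $t_0>0$ such that $\pm f(x,t)\le\tilde\phi(r(x))$ whenever $r(x)\le R$ and $\pm t\ge t_0$. Construct $\Phi$ and $v$ for $\tilde\phi$. By \eqref{ode},
\[
(n-1)\coth R\int_R^\infty\rho_\eps\ge\eps^{-1}e^{-\eps^2R}.
\]
So, taking $\eps$ small and then $j$ large, we have $\Phi=0$ and $v_j>t_0$ on $\overline{B_R}$. At a positive maximum of $\pm u-(v_j\pm\tau\Phi)$, either $r>R$ or $\pm u>t_0$. In both cases \eqref{strict} holds there with $\tilde\phi$ in place of $\phi$. This gives \eqref{trap}, and the rest of the proof is unchanged.
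\end{rem}

\section{Removability of isolated singularities at infinity}\label{sec-rem}

As in \cite{BR}, we use supersolutions that are infinite along a hypersurface shrinking to the singular point. In \cite{BR,BCKRT} this shows that $u$ is bounded, and continuity needs a second argument. We obtain continuity directly by adding such a function to the barrier of Section \ref{sec-bar}. The next lemma makes this possible.

\begin{lem}\label{lem-add}
Let $d$ be the signed distance to a totally geodesic hypersurface of $\Hn$, and let $z=10^4/(d-1)$ on $\{d>1\}$. Put $\delta=1/(12\Lambda)$. If $w$ is of class $C^2$, then $Q(w+z)\ge Q(w)$ at each point of $\{d>1\}$ where $|\nabla w|+|\nabla^2w|\le\delta$.
\end{lem}

\begin{proof}
Put $E=\nabla d$, $s=|\nabla z|$, $\xi=\nabla w+\nabla z=\nabla w-sE$ and $W=\sqrt{1+|\xi|^2}$. Since $\nabla^2d=\tanh d\,(I-E\otimes E)$,
\[
\nabla^2z=\frac{s^{3/2}}{50}\,E\otimes E-s\tanh d\,(I-E\otimes E).
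\]
The component of $\xi$ orthogonal to $E$ has length at most $|\nabla w|\le1$. Hence $a(\xi)(E,E)\le2/W^3$, and $a(\xi)(X,X)\ge1/(2W)$ for unit vectors $X\perp E$. Also $s\le2W$ and $W\le2+s\le3\max\{1,s\}$. It follows that
\[
-\langle a(\xi),\nabla^2z\rangle\ge\frac sW\Big(\frac{\tanh1}2-\frac{\sqrt s}{25\,W^2}\Big)\ge\frac s{4W}\ge\frac{\min\{1,s\}}{12},
\]
and \eqref{pert} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rem}]
Let $\sigma>0$ and choose a smooth $\tilde\varphi$ with $|\tilde\varphi-\varphi|\le\sigma$. Apply Proposition \ref{prop-bar} to $\tilde\varphi$ and put $w=v+\Phi+\sigma$. Then $Q(w)>\phi(r)$ in $\Hn$ and $\varphi\le w\le\varphi+2\sigma$ on $\pinf\Hn$. Moreover $|\nabla w|+|\nabla^2w|\le\delta/2$ outside a compact set $K$.

For $R>0$, consider the totally geodesic hypersurface that meets the ray from $o$ to $p_i$ orthogonally at distance $R$ from $o$. Let $d_i$ be the signed distance to it, positive at $o$, and let $z_i=10^4/(d_i-1)$. Set
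\[
U_R=\{d_1>1,\dots,d_k>1\},\qquad w_R=w+z_1+\dots+z_k\quad\text{in }U_R .
\]
As $R\to\infty$, the sets $U_R$ exhaust $\Hn$ and $w_R\to w$ in $C^2_{\rm loc}$.

We claim that $Q(w_R)>\phi(r)$ in $U_R$ for large $R$. On $K$ this follows from the convergence. Now fix $D>1$, independent of $R$, such that $|\nabla z_i|+|\nabla^2z_i|\le\delta/(2k)$ where $d_i>D$. The sets $\{d_i\le D\}$ shrink to the distinct points $p_i$, so they are disjoint for large $R$. At a given point of $U_R\setminus K$, at most one index therefore has $d_i\le D$. Add the $z_i$ to $w$ one at a time, leaving that index for last. Lemma \ref{lem-add} applies at every step and gives $Q(w_R)\ge Q(w)$ at that point. This proves the claim.

By \eqref{touch}, $u-w_R$ has no local maximum in $U_R$. It tends to $-\infty$ at the points of $\partial U_R$. Its upper limit is at most $0$ at the points of $\pinf U_R$, none of which belongs to $P$. Hence $u\le w_R$ in $U_R$. Letting $R\to\infty$, we obtain $u\le w$ in $\Hn$, and so
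\[
\limsup_{x\to p_i}u(x)\le\varphi(p_i)+2\sigma .
\]
Since $\sigma$ is arbitrary and the same argument applies to $-u$, we conclude that $u(x)\to\varphi(p_i)$ as $x\to p_i$.
\end{proof}

\end{document}
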